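\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\prt}{\partial}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Elementary proof of uniform LAN]{An elementary proof of the uniform LAN property of locally stable L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanenko, Kulik and Masuda used Malliavin calculus to prove local asymptotic normality in $(\beta,\gamma)$ for high-frequency observations of $\beta t+\gamma Z_t+U_t$, where $Z$ is a locally stable L\'evy process, uniformly over a class of nuisance processes $U$. We give a short self-contained proof based on Fourier inversion, Taylor's formula and the Cauchy--Schwarz inequality. It needs a slightly weaker condition on the L\'evy measure. It also shows that in the skewed case the information matrix has an off-diagonal entry, which is missing from the original statement.
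\end{abstract}

\maketitle

\section{Introduction}

Local asymptotic normality (LAN), due to Le Cam, is the usual starting point for efficiency bounds in estimation and testing; see \cite{LCY00}. A L\'evy process sampled at high frequency has independent increments, so the classical theory applies in principle. The obstacle is that the density of an increment is rarely explicit and changes with the sampling step. When the leading noise is exactly stable, self-similarity gives access to this density. Likelihood asymptotics in that setting are studied in \cite{AJ07,AJ08,BM18} and, for skewed noise, in \cite{KM26}.

Ivanenko, Kulik and Masuda \cite{IKM} treated the model $X_t^\theta=\beta t+\gamma Z_t+U_t$, in which the L\'evy measure of $Z$ resembles a stable one only near the origin and $U$ is a less active nuisance process. They represent the score as a conditional expectation of a modified Malliavin weight and justify the representation by two successive approximations. They then bound a moment of order greater than two of the weight, and use this bound to verify four regularity conditions. Malliavin calculus is also the tool in the related works \cite{CG15,CGN19} on stochastic differential equations. We know of no other proof of the theorem of \cite{IKM} in its full generality.

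The proof given here needs no representation of the score and no moment bound for it. After rescaling, a local change of $(\beta,\gamma)$ shifts and dilates an infinitely divisible variable. We split the jumps of this variable at a level $M$ and make two observations.
\begin{itemize}
\item The sum of the small jumps has a density that converges in the Schwartz space. Taylor's formula then controls the square root of the density, whatever independent noise is added.
\item The sum of the large jumps is compound Poisson. Dilating it by $1+O(n^{-1/2})$ moves the law of an observation by only $O(n^{-1/2}M^{-\al/2})$ in Hellinger distance.
\end{itemize}
Letting $M\to\infty$ gives differentiability in quadratic mean, and LAN follows. No tail or positivity estimates for stable densities are needed.

The tools are classical. The rescaling, the decay estimate for the characteristic function and the treatment of uniformity through sequences follow \cite{IKM}. Lemma \ref{l:glaeser} is a local form of Glaeser's inequality \cite{Gla63}, whose use for bounding Fisher information is known; see for instance \cite[Lemma A.6]{Li26}. Inequality \eqref{poisson} combines the Hellinger formula for Poisson laws (see \cite{MS85}) with the fact that discarding data cannot increase information, a principle used for LAN in \cite{LCY88} and for L\'evy processes in \cite{AJ08}. Separate treatment of small and large jumps is common in bounds on distances between L\'evy marginals, as in \cite{MR18}. Our contribution is to combine these tools, and everything we use from them is proved below.

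Section \ref{s:main} states the results. Section \ref{s:proof} deduces them from one $L_2$-limit, Proposition \ref{p:key}, which is proved in Section \ref{s:key}. The Appendix concerns the off-diagonal entry of the information matrix and is not needed for the proofs.

\section{Main results}\label{s:main}

Let $Z$ and $U$ be independent L\'evy processes, and let
\[
X_t^\theta=\beta t+\gamma Z_t+U_t,\qquad \theta=(\beta,\gamma)^\top\in\R\times(0,\infty).
\]
We suppose that $\E e^{i\lambda Z_t}=e^{t\psi(\lambda)}$, where
\begin{equation}\label{exponent}
\psi(\lambda)=\int_\R\big(e^{i\lambda u}-1-i\lambda u1_{|u|\le1}\big)\,m(u)\,du,
\end{equation}
and that the L\'evy density $m$ satisfies two conditions.
\begin{itemize}
\item[\textbf{H1.}] For some $\al\in(0,2)$ we have $|u|^{1+\al}m(u)\to C_\pm$ as $u\to0\pm$, where $C_++C_->0$.
\item[\textbf{H2.}] $m\in C^1(\R\setminus\{0\})$, and the function $\tau(u)=|um'(u)|/m(u)$, set to $0$ where $m=0$, satisfies
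\begin{equation}\label{H2}
\sup_{0<\rho\le1}\ \rho^{\al}\int_{|u|>\rho}\big(1+\tau(u)^2\big)m(u)\,du<\infty .
\end{equation}
\end{itemize}
In \cite{IKM} it is assumed instead of \eqref{H2} that $\tau$ is bounded on some set $\{|u|\le u_0\}$ and that $\int_{|u|>u_0}\tau^{2+\delta}m\,du<\infty$ for some $\delta>0$. This implies \eqref{H2}, even with $\delta=0$, because \textbf{H1} gives $\int_{|u|>\rho}m\,du=O(\rho^{-\al})$.

We observe $X^\theta$ at the times $kh_n$, $k=1,\dots,n$, where $h_n\to0$. Let $\P_n^\theta$ be the law of the sample and $L_n(\theta)$ its likelihood. The LAN property at $\theta_0$, with rate $r(n)$ and matrix $\Sigma(\theta_0)$, means that for each $v\in\R^2$
\begin{equation}\label{lan1}
\frac{L_n(\theta_0+r(n)v)}{L_n(\theta_0)}=\exp\Big\{v^\top\Delta_n-\frac12v^\top\Sigma(\theta_0)v+\Psi_n(v)\Big\},
\end{equation}
where $\Delta_n$ does not depend on $v$ and, under $\P_n^{\theta_0}$,
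\begin{equation}\label{lan2}
\Delta_n\Rightarrow\mathcal N(0,\Sigma(\theta_0)),\qquad \Psi_n(v)\to0\ \text{ in probability}.
\end{equation}

Put
\[
c_t=t\int_{t^{1/\al}<|u|\le1}u\,m(u)\,du,\qquad m_\infty(u)=C_\pm|u|^{-1-\al}\quad(\pm u>0).
\]
Let $\phi$ be the density of the stable law whose exponent is \eqref{exponent} with $m_\infty$ in place of $m$. Define $\ell=(\ell_1,\ell_2)^\top$ by
\[
\ell_1(x)=-\frac{\phi'(x)}{\phi(x)},\qquad \ell_2(x)=-1-\frac{x\phi'(x)}{\phi(x)}
\]
on $\{\phi>0\}$, and by $\ell=0$ elsewhere. The smoothness of $\phi$ and the finiteness of $\int|\ell|^2\phi\,dx$ are obtained in the course of the proof.

\begin{thm}\label{t:1}
Assume \textbf{H1}, \textbf{H2}, and that
\begin{equation}\label{neglig}
t^{-1/\al}U_t\to0\quad\text{in probability as } t\to0.
\end{equation}
Then the LAN property holds at every $\theta_0=(\beta_0,\gamma_0)^\top$, with
\[
r(n)=n^{-1/2}\begin{pmatrix}h_n^{1/\al-1}&c_{h_n}h_n^{-1}\\0&1\end{pmatrix},\qquad
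\Sigma(\theta_0)=\gamma_0^{-2}\int_\R\ell(x)\ell(x)^\top\phi(x)\,dx .
\]
\end{thm}

\begin{rem}\label{r:diag}
The rate and the entries $\Sigma_{11},\Sigma_{22}$ are those of \cite[Theorem 2.1]{IKM}, which we quote from the arXiv version. There $\Sigma_{12}$ is stated to be $0$. This agrees with our formula when $C_+=C_-$, since then $\ell_1$ is odd and $\ell_2,\phi$ are even. The Appendix shows that $\Sigma_{12}\ne0$ in general. The correction cannot be avoided, because \eqref{lan1} and \eqref{lan2} determine $\Sigma$ once $r(n)$ is given. The matrix above is also the one to which the argument of \cite{IKM} leads, namely the covariance matrix of the vector denoted there by $\Gamma^\theta$.
\end{rem}

\begin{rem}
In \cite{IKM} the parameter lies in an open set $\Theta\subset\R\times(0,\infty)$, and it is assumed that $n^{-1/2}h_n^{1/\al-1}\to0$. Neither restriction affects the expansion. The likelihood is defined on the whole half-plane, which contains $\theta_0+r(n)v$ for large $n$.
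\end{rem}

The result is uniform in the nuisance process.

\begin{thm}\label{t:2}
Assume \textbf{H1} and \textbf{H2}, and let $\mathfrak U$ be a class of L\'evy processes over which \eqref{neglig} holds uniformly. Then \eqref{lan1} holds for each $U\in\mathfrak U$ with the same $r(n)$ and $\Sigma(\theta_0)$, and both convergences in \eqref{lan2} are uniform over $U\in\mathfrak U$.
\end{thm}

\section{Proofs of Theorem \ref{t:1} and Theorem \ref{t:2}}\label{s:proof}

It suffices to prove \eqref{lan1} and \eqref{lan2} when the $n$-th sample has its own nuisance process $U^n$, with $h_n^{-1/\al}U^n_{h_n}\to0$ in probability. A constant sequence gives Theorem \ref{t:1}. Choosing for each $n$ a nearly worst $U^n\in\mathfrak U$ gives Theorem \ref{t:2}.

Throughout, $n$ is large, $h=h_n\le1$, $\eps=n^{-1/2}$, and $\|\cdot\|$ is the norm of $L_2(\R)$.

\subsection{Reduction to a shift and a dilation}

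Fix $\theta_0$ and $v$, and put
\[
(a,b)^\top=v/\gamma_0,\qquad \zeta_n=h^{-1/\al}(Z_h+c_h),\qquad W_n=\gamma_0^{-1}h^{-1/\al}U_h^n .
\]
By the choice of $c_h$, the exponent of $\zeta_n$ is \eqref{exponent} with $m$ replaced by
\[
m_n(y)=h^{1+1/\al}m(h^{1/\al}y).
\]
The sample is in one-to-one affine correspondence with the i.i.d.\ variables
\[
\xi_k=\gamma_0^{-1}h^{-1/\al}\big(X_{kh}-X_{(k-1)h}-\beta_0h+\gamma_0c_h\big),\qquad k=1,\dots,n.
\]
For $\theta=\theta_0+r(n)v$ we have $(\beta-\beta_0)h=\eps h^{1/\al}v_1+\eps c_hv_2$ and $\gamma-\gamma_0=\eps v_2$. Hence $\xi_k$ is distributed as
\[
\zeta_n+W_n\ \text{ under }\theta_0,\qquad \eps a+(1+\eps b)\zeta_n+W_n\ \text{ under }\theta_0+r(n)v .
\]

\begin{prop}\label{p:key}
Assume \textbf{H1} and \textbf{H2}. Let $W_n$ be independent of $\zeta_n$ and tend to $0$ in probability. For large $n$ the last two laws have continuous densities $p_n$ and $q_n$. Moreover, $p_n\to\phi$ pointwise and, with $g=a\ell_1+b\ell_2$,
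\[
D_n:=\sqrt n\,\big(\sqrt{q_n}-\sqrt{p_n}\big)\longrightarrow\tfrac12\,g\sqrt\phi\quad\text{in }L_2(\R).
\]
\end{prop}

\subsection{Expansion of the likelihood ratio}

What follows is Le Cam's standard argument (cf.\ \cite[Theorem 7.2]{vdV}), written for a triangular array. All probabilities refer to $\theta_0$. Set
\[
\Delta_n=\frac1{\gamma_0\sqrt n}\sum_{k=1}^n(\Gamma_k-\E\Gamma_k),\qquad \Gamma_k=\big(\ell\sqrt{\phi/p_n}\,\big)(\xi_k),
\]
and put $G_k=(a,b)\Gamma_k$ and $\sigma^2=\int g^2\phi=v^\top\Sigma(\theta_0)v$.

By Scheff\'e's lemma $\sqrt{p_n}\to\sqrt\phi$ in $L_2$, and then $\sqrt{q_n}\to\sqrt\phi$ as well. Therefore
\[
\lim\E G_1=\int g\phi=\lim\int D_n\big(\sqrt{q_n}+\sqrt{p_n}\big)=\lim\sqrt n\int(q_n-p_n)=0 .
\]
Since $p_n\to\phi$ pointwise, dominated convergence with majorant $g^2\phi$ gives
\[
\E G_1^2\to\sigma^2,\qquad \E\big[G_1^2;\,|G_1|>\eta\sqrt n\,\big]\to0\quad\text{for every }\eta>0 .
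\]
This is Lindeberg's condition. It yields $v^\top\Delta_n\Rightarrow\mathcal N(0,\sigma^2)$ for every $v$, which is the first part of \eqref{lan2}. It also yields $n^{-1}\sum G_k^2\to\sigma^2$ and $n^{-1/2}\max|G_k|\to0$ in probability.

Now let $V_k=2\big(\sqrt{q_n/p_n}\,(\xi_k)-1\big)$. By Proposition \ref{p:key},
\[
n\,\E\big(V_1-G_1/\sqrt n\big)^2\le\big\|2D_n-g\sqrt\phi\big\|^2\to0,\qquad n\,\E V_1=-\|D_n\|^2\to-\sigma^2/4 .
\]
It follows that
\[
\sum V_k=v^\top\Delta_n-\frac{\sigma^2}4+o_\P(1),\qquad \sum V_k^2=\sigma^2+o_\P(1),\qquad \max|V_k|=o_\P(1).
\]
So the logarithm of the likelihood ratio is
\[
2\sum\log\Big(1+\frac{V_k}2\Big)=\sum V_k-\frac14\sum V_k^2+o_\P(1)=v^\top\Delta_n-\frac{\sigma^2}2+o_\P(1).
\]
This proves both theorems. \qed

\section{Differentiability in quadratic mean: proof of Proposition \ref{p:key}}\label{s:key}

\subsection{Splitting the jumps}

Fix a $C^1$ function $\omega:\R\to[0,1]$ with $\omega(y)=0$ for $|y|\le1$ and $\omega(y)=1$ for $|y|\ge2$. For $M\ge1$ put
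\[
\kappa_n(y)=\omega(y/M)^2\,m_n(y).
\]
In law, $\zeta_n=Y_n+J_n$, where $J_n$ is compound Poisson with L\'evy density $\kappa_n$, and $Y_n$ has exponent $\psi_n$ given by \eqref{exponent} with $m_n-\kappa_n$ in place of $m$. We take $Y_n,J_n,W_n$ independent and denote by $\nu_n$ the law of $J_n+W_n$. The index $n=\infty$ refers to the same objects built from $m_\infty$, with $W_\infty=0$. The letter $C$ denotes positive constants that may depend on $M$ but not on $n$.

By \textbf{H1}, $m_n\to m_\infty$ pointwise, and there is $u_1\in(0,1]$ such that
\begin{equation}\label{mn}
C^{-1}y^{-1-\al}\le m_n(y)+m_n(-y)\le Cy^{-1-\al},\qquad 0<y\le u_1h^{-1/\al}.
\end{equation}
We take $n$ so large that $u_1h^{-1/\al}\ge2M$. The mass of $m_n$ on $\{|y|>u_1h^{-1/\al}\}$ is $O(h)$, so dominated convergence gives $\kappa_n\to\kappa_\infty$ in $L_1$. Hence $J_n\Rightarrow J_\infty$ and
\begin{equation}\label{nu}
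\nu_n\Rightarrow\nu_\infty .
\end{equation}
This is the only use of the assumption $W_n\to0$.

\begin{lem}\label{l:schwartz}
The variables $Y_n$, $n\le\infty$, have densities $f_n$ in the Schwartz space, and for all integers $j,l\ge0$
\[
\sup_x|x|^l\,\big|f_n^{(j)}(x)-f_\infty^{(j)}(x)\big|\to0 .
\]
\end{lem}

\begin{proof}
The function $m_n-\kappa_n$ vanishes for $|y|\ge2M$ and equals $m_n$ for $|y|\le1$. For $|y|\le2M$, the $j$-th derivative in $\lambda$ of $e^{i\lambda y}-1-i\lambda y1_{|y|\le1}$ is bounded by $C_j(1+\lambda^2)y^2$. By \eqref{mn} and dominated convergence, $\psi_n^{(j)}\to\psi_\infty^{(j)}$ pointwise and $|\psi_n^{(j)}(\lambda)|\le C_j'(1+\lambda^2)$. For $|\lambda|\ge1$, the lower bound in \eqref{mn} gives
\[
-\operatorname{Re}\psi_n(\lambda)\ge\int_{|y|\le1/|\lambda|}(1-\cos\lambda y)\,m_n(y)\,dy\ge C^{-1}|\lambda|^\al .
\]
Thus every derivative of $\lambda^je^{\psi_n(\lambda)}$ converges pointwise and is dominated by a polynomial in $|\lambda|$ times $e^{-|\lambda|^\al/C}$. It therefore converges in $L_1$, and Fourier inversion gives the claim.
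\end{proof}

In particular, $p_n$, $q_n$ and $\phi$ exist and are smooth. Let $q_n^M$ be the density of
\[
\eps a+(1+\eps b)Y_n+J_n+W_n,
\]
in which only the small jumps are dilated, and put $D_n^M=\sqrt n\,\big(\sqrt{q_n^M}-\sqrt{p_n}\big)$. We first show that $D_n^M$ converges, and then that it is close to $D_n$.

\subsection{The small jumps}

\begin{lem}[Glaeser's inequality]\label{l:glaeser}
Let $F\ge0$ be of class $C^2$ on $[-2\rho,2\rho]$, and let $A=\sup_{|s|\le2\rho}\big(|F''(s)|+\rho^{-2}F(s)\big)$. Then
\[
\big|\sqrt{F(s)}-\sqrt{F(0)}\big|\le|s|\sqrt A,\qquad |s|\le\rho .
\]
\end{lem}

\begin{proof}
For $|s|\le\rho$ and $0<t\le\rho$, Taylor's formula gives $0\le F(s)\pm tF'(s)+At^2/2$. If $F(s)>0$, take $t=\sqrt{F(s)/A}$ to obtain $|F'(s)|\le\frac32\sqrt{AF(s)}$. If $F(s)=0$, then $F'(s)=0$. So for every $\eta>0$ the derivative of $\sqrt{F+\eta}$ is bounded by $\sqrt A$ on $[-\rho,\rho]$. Let $\eta\to0$.
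\end{proof}

\begin{lem}\label{l:small}
We have $p_n\to\phi$ pointwise, and $D_n^M$ converges in $L_2$ to a function $D^M$. This limit vanishes on $\{\phi=0\}$ and depends only on $M,\al,C_\pm,a,b$.
\end{lem}

\begin{proof}
Fix $\rho_0>0$ with $4\rho_0|b|\le1$. For $|s|\le2\rho_0$, the density of $sa+(1+sb)Y_n+J_n+W_n$ is
\[
F_n(s,x)=\int f_{n,s}(x-y)\,\nu_n(dy),\qquad f_{n,s}(z)=\frac1{1+sb}\,f_n\Big(\frac{z-sa}{1+sb}\Big).
\]
Thus $p_n=F_n(0,\cdot)$, $q_n^M=F_n(\eps,\cdot)$ and $\phi=F_\infty(0,\cdot)$.

Let $0\le j\le3$. By Lemma \ref{l:schwartz}, $\prt_s^jf_{n,s}(z)$ is bounded by $C/(1+z^2)$ and converges to $\prt_s^jf_{\infty,s}(z)$ uniformly in $(s,z)$. With \eqref{nu}, this shows that $\prt_s^jF_n\to\prt_s^jF_\infty$ pointwise and that
\begin{equation}\label{major}
|\prt_s^jF_n(s,x)|\le CB_n(x),\qquad B_n(x):=\int\frac{\nu_n(dy)}{1+(x-y)^2}\le1 .
\end{equation}
The third derivatives are bounded, so for each $x$
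\begin{equation}\label{C2}
F_n(\cdot,x)\to F_\infty(\cdot,x)\quad\text{in }C^2[-2\rho_0,2\rho_0].
\end{equation}
In particular $p_n\to\phi$.

\emph{Points where $\phi(x)>0$.} By \eqref{C2} and the mean value theorem,
\[
D_n^M(x)\to D^M(x):=\frac{\prt_sF_\infty(0,x)}{2\sqrt{\phi(x)}} .
\]

\emph{Points where $\phi(x)=0$.} Here we set $D^M(x)=0$. The isolated zeros of $f_\infty$ form a countable set $N$, and at every other zero all derivatives of $f_\infty$ vanish. Discarding countably many $x$, we may suppose that $\nu_\infty(x-N)=0$. Since $\phi(x)=0$, we have $f_\infty(x-y)=0$ for $\nu_\infty$-almost all $y$. Hence $\prt_s^jF_\infty(0,x)=0$ for $j=0,1,2$. For $0<\rho\le\rho_0$, Lemma \ref{l:glaeser} and \eqref{C2} now give
\[
\limsup_{n\to\infty}D_n^M(x)^2\le\sup_{|s|\le2\rho}\big(|\prt_s^2F_\infty(s,x)|+\rho^{-2}F_\infty(s,x)\big)=O(\rho).
\]
Letting $\rho\to0$, we get $D_n^M(x)\to0$.

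\emph{Domination.} Lemma \ref{l:glaeser} with $\rho=\rho_0$ and \eqref{major} give $(D_n^M)^2\le CB_n$. By \eqref{nu}, $B_n\to B_\infty$ pointwise, and $\int B_n=\pi$ for all $n\le\infty$. Fatou's lemma, applied to the nonnegative functions $2C(B_n+B_\infty)-(D_n^M-D^M)^2$, shows that $\|D_n^M-D^M\|\to0$.
\end{proof}

\subsection{The large jumps}

Condition \textbf{H2} is used only in the next lemma.

\begin{lem}\label{l:large}
There is a constant $K$, independent of $M$, such that
\[
\limsup_{n\to\infty}\|D_n-D_n^M\|\le KM^{-\al/2}.
\]
\end{lem}

\begin{proof}
Write $\kappa=\kappa_n$ and $e^t=1+\eps b$. The variable $e^tJ_n$ is compound Poisson with L\'evy density $\kappa^t(y)=e^{-t}\kappa(e^{-t}y)$, which has the same mass $\Lambda$ as $\kappa$. Let $R$ be the density of $\eps a+(1+\eps b)Y_n+W_n$. Then
\[
q_n(x)=e^{-\Lambda}\sum_{j\ge0}\frac1{j!}\int_{\R^j}R(x-y_1-\dots-y_j)\prod_{i=1}^j\kappa^t(y_i)\,dy_i ,
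\]
and $q_n^M$ is the same expression with $\kappa$ in place of $\kappa^t$. By the Cauchy--Schwarz inequality, $\sqrt{q_nq_n^M}$ is at least this expression with $\sqrt{\kappa^t\kappa}$ in place of $\kappa^t$. Integrating in $x$, we find
\[
\int\sqrt{q_nq_n^M}\ge\exp\Big(\int\sqrt{\kappa^t\kappa}-\Lambda\Big)\ge1-\tfrac12\big\|\sqrt{\kappa^t}-\sqrt\kappa\big\|^2,
\]
that is,
\begin{equation}\label{poisson}
\Big\|\sqrt{q_n}-\sqrt{q_n^M}\Big\|\le\big\|\sqrt{\kappa^t}-\sqrt\kappa\big\| .
\end{equation}

The function $\kappa\ge0$ is of class $C^1$, so $\kappa'=0$ wherever $\kappa=0$. For $\eta>0$, write $\sqrt{\kappa^t+\eta}-\sqrt{\kappa+\eta}$ as the integral of $\prt_s\kappa^s/(2\sqrt{\kappa^s+\eta})$ over $s$ from $0$ to $t$. The Cauchy--Schwarz inequality, the substitution $y\mapsto e^sy$ and the limit $\eta\to0$ give
\[
\big\|\sqrt{\kappa^t}-\sqrt\kappa\big\|^2\le\frac{t^2}4\int_{\kappa>0}\frac{(\kappa(y)+y\kappa'(y))^2}{\kappa(y)}\,dy .
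\]
By the definition of $\kappa$,
\[
|\kappa(y)+y\kappa'(y)|\le\omega(y/M)\,m_n(y)\Big(1+2\sup_z|z\omega'(z)|+\tau(h^{1/\al}y)\Big).
\]
Up to a factor depending only on $\omega$, the last integral is therefore at most
\[
\int_{|y|>M}\big(1+\tau(h^{1/\al}y)^2\big)m_n(y)\,dy=h\int_{|u|>Mh^{1/\al}}\big(1+\tau(u)^2\big)m(u)\,du .
\]
This is at most $M^{-\al}$ times the supremum in \eqref{H2}. Since $nt^2\to b^2$, the lemma follows from \eqref{poisson}.
\end{proof}

\subsection{Completion of the proof}

Lemmas \ref{l:small} and \ref{l:large} give
\[
\limsup_{n\to\infty}\|D_n-D^M\|\le KM^{-\al/2}.
\]
Hence $(D^M)$ is Cauchy in $L_2$ as $M\to\infty$, and $D_n$ converges to its limit $D$. Like each $D^M$, the function $D$ vanishes almost everywhere on $\{\phi=0\}$ and depends only on $\al,C_\pm,a,b$.

We may therefore compute $D$ in the special case $m=m_\infty$, $W_n=0$, which satisfies the assumptions. In that case
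\[
p_n=\phi,\qquad q_n(x)=\frac1{1+\eps b}\,\phi\Big(\frac{x-\eps a}{1+\eps b}\Big),
\]
and the chain rule gives $D_n\to\frac12g\sqrt\phi$ pointwise on $\{\phi>0\}$. Thus $D=\frac12g\sqrt\phi$. \qed

\appendix
\section{The off-diagonal entry}

Let $S$ have density $\phi$, and put $I_{ij}=\E\,\ell_i(S)\ell_j(S)=\gamma_0^2\Sigma_{ij}$. Clearly $I_{11}>0$. Since $\ell_2(S)=S\ell_1(S)-1$ and $\E\ell_1(S)=0$, we have $I_{12}=\E\,S\ell_1(S)^2$.

Replace $C_\pm$ by $tC_\pm$, where $0<t\le1$. The new stable law is that of $Z_t$ for $m=m_\infty$. By the rescaling in Section \ref{s:proof}, it is the law of $t^{1/\al}S-c_t$. So $I_{12}$ is replaced by
\[
t^{-1/\al}\big(I_{12}-t^{-1/\al}c_t\,I_{11}\big)
=t^{-1/\al}\Big(I_{12}-(C_+-C_-)\,I_{11}\int_1^{t^{-1/\al}}y^{-\al}\,dy\Big).
\]
If $C_+\ne C_-$, the bracket is strictly monotone in $t$ and vanishes for at most one $t$. Hence, for every $\al\in(0,2)$ and every nonzero skewness, there are exactly stable processes with $\Sigma_{12}\ne0$.

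\end{document}
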